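\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\TSG}{\mathrm{TSG}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title[Topological symmetry groups of all generalized Petersen graphs]{Topological symmetry groups of all generalized Petersen graphs, and a sharp subgroup theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every generalized Petersen graph, we determine exactly which subgroups of its automorphism group occur as $\TSG(\Gamma)$ or $\TSG_+(\Gamma)$ for an embedding $\Gamma$ in $S^3$. This settles the open cases $P(12,5)$ and $P(24,5)$, and refines the known cases from isomorphism types to individual subgroups. The main tool is a Subgroup Theorem with no hypothesis on edge stabilizers: for a $3$-connected graph, every subgroup of $\TSG_+(\Gamma)$ is the topological symmetry group of a re-embedding, apart from explicit groups acting on two $6$-regular graphs. We also prove that those groups are genuine counterexamples.
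\end{abstract}

\maketitle

\section{Introduction}

A flexible molecule can have symmetries which no rigid motion accounts for. Simon \cite{Simon} proposed recording them as automorphisms of the molecular graph, and his definition applies to any graph in $S^3$. Our graphs are finite and simple, and our embeddings are piecewise smooth.

\begin{definition}
For an embedding $\Gamma\subset S^3$ of a graph $\gamma$, the \emph{topological symmetry group} $\TSG(\Gamma)$ consists of the automorphisms of $\gamma$ that extend to homeomorphisms of $(S^3,\Gamma)$. Those with an orientation preserving extension form $\TSG_+(\Gamma)$. A subgroup $G\leq\Aut(\gamma)$ is \emph{realizable} if it equals $\TSG(\Gamma)$ for some $\Gamma$, and \emph{positively realizable} if it equals $\TSG_+(\Gamma)$ for some $\Gamma$.
\end{definition}

Both properties depend only on the conjugacy class of $G$, but they can differ for isomorphic subgroups. Adding chiral knots to the edges shows that the second implies the first.

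For $1\leq k<n/2$, the \emph{generalized Petersen graph} $P(n,k)$ has vertices $u_i,v_i$ for $i\in\Z_n$, \emph{outer edges} $\overline{u_iu_{i+1}}$, \emph{inner edges} $\overline{v_iv_{i+k}}$, and \emph{spokes} $\overline{u_iv_i}$. It is cubic and $3$-connected. The automorphism $\rho$ which adds $1$ to all subscripts and the automorphism which negates them generate a dihedral group $D_n$ of order $2n$. When $k^2\equiv\pm1\pmod n$, there is also the automorphism $\alpha$ given by $\alpha(u_i)=v_{ki}$ and $\alpha(v_i)=u_{ki}$. We put $B(n,k)=\langle D_n,\alpha\rangle$ in that case, and $B(n,k)=D_n$ otherwise. By Frucht, Graver, and Watkins \cite{FGW}, $\Aut(P(n,k))=B(n,k)$ unless $(n,k)$ is one of the \emph{exceptional} pairs
\[(4,1),\ (5,2),\ (8,3),\ (10,2),\ (10,3),\ (12,5),\ (24,5).\]
For the last two pairs the automorphism groups have orders $144$ and $288$.

Chambers, Flapan, Heath, Lawrence, Thatcher, and Vanderpool \cite{CFH} found the realizable and positively realizable groups for $P(5,2)$. \'Alvarez, Flapan, Hunnell, Hutchens, Lawrence, Lewis, Price, and Vanderpool \cite{AFH} did so for all other pairs except $(12,5)$ and $(24,5)$, which they left open. In general their answers are lists of isomorphism types. We decide the question for every subgroup and every pair.

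To state the result, we write $\Aut(P(5,2))=S_5$ and $\Aut(P(12,5))=S_4\times S_3$. We view the Desargues graph $P(10,3)$ as the inclusion graph of the $2$-element and $3$-element subsets of $\{1,\dots,5\}$. Then $\Aut(P(10,3))=S_5\times\langle z\rangle$, where $z$ is complementation.

\begin{theorem}\label{main}
Let $G\leq\Aut(P(n,k))$.
\begin{enumerate}
\item If $k^2\not\equiv-1\pmod n$ and $(n,k)\neq(12,5)$, then $G$ is positively realizable. This includes $P(24,5)$.
\item If $k^2\equiv-1\pmod n$ and $(n,k)$ is not exceptional, then $G$ is realizable. It is positively realizable if and only if $G\leq D_n$, or $n$ is even and $G$ is conjugate to $\langle\rho\alpha\rangle$.
\item For $P(5,2)$, let $S_3'=\langle(123),(12)(45)\rangle$. Then $G$ is realizable if and only if it is conjugate into $B(5,2)$ or $S_3'$, and positively realizable if and only if it is conjugate into $D_5$ or $S_3'$.
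\item For $P(10,3)$, $G$ is realizable. It is positively realizable if and only if it is conjugate into one of
\[A_5\times\langle z\rangle,\qquad D_4'=\langle(1234),(13)z\rangle,\qquad D_6'=\langle(12)z,(13)z,(45)z\rangle.\]
\item For $P(12,5)$, $G$ is positively realizable if it does not contain $A_4\times\Z_3$, and is not realizable if it does.
\end{enumerate}
\end{theorem}

A recurring difficulty in such classifications is to remove unwanted symmetries from an embedding. Flapan, Mellor, and Naimi \cite{FMN} considered whether every subgroup of $\TSG_+(\Gamma)$ is positively realizable. Their Subgroup Theorem proves this for $3$-connected graphs under a hypothesis on edge stabilizers, which holds for example if some edge is pointwise fixed by no non-trivial element of $\TSG_+(\Gamma)$. The most symmetric embeddings have no such edge, so many groups in \cite{AFH} require their own constructions. We answer the question for all $3$-connected graphs.

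The \emph{nearest neighbor graph} of a finite set $X\subset S^3$ with $|X|>2$ is formed by joining the pairs at minimal distance by shortest geodesics. By the triangle inequality it is embedded. Regard $S^3$ as the unit quaternions, and let $Q\subset T^*\subset O^*$ be the quaternion, binary tetrahedral, and binary octahedral groups. Let $\Gamma_8$ and $\Gamma_{48}$ be the nearest neighbor graphs of $Q$ and $O^*$. Both are $6$-regular and $3$-connected, and the rotations preserving either graph and fixing a given vertex form an octahedral group. The graph $\Gamma_8$ is an embedding of $K_{2,2,2,2}$.

\begin{definition}
A group $H\leq\Aut(\gamma)$ is \emph{locked} if $\gamma$ can be identified with $\Gamma_8$ or $\Gamma_{48}$ so that $H$ is induced by a subgroup of $\SO(4)$ in which every vertex stabilizer is isomorphic to $A_4$.
\end{definition}

The locked groups have orders $96$, $288$, and $576$. They are listed in Section~\ref{slocked}.

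\begin{theorem}[Sharp Subgroup Theorem]\label{sub}
Let $\Gamma$ be an embedding of a $3$-connected graph $\gamma$, and let $H\leq\TSG_+(\Gamma)$.
\begin{enumerate}
\item If $H$ is not locked, then $H=\TSG_+(\Gamma')=\TSG(\Gamma')$ for some embedding $\Gamma'$ of $\gamma$.
\item If $H$ is locked, then $H$ is neither realizable nor positively realizable.
\end{enumerate}
\end{theorem}

We rely on two rigidity theorems. The first combines \cite[Proposition 3]{FNPT} with the fact that smooth finite group actions on $S^3$ are conjugate to orthogonal ones \cite{DL}.

\begin{theorem}[Group Rigidity]\label{rigid}
If $\gamma$ is $3$-connected and $H\leq\TSG_+(\Gamma)$, then $H$ is induced on some embedding of $\gamma$ by an isomorphic subgroup of $\SO(4)$.
\end{theorem}

\begin{theorem}[Automorphism Rigidity \cite{Fl}]\label{autrigid}
If an automorphism of a $3$-connected graph is induced on some embedding by an orientation reversing homeomorphism, then it is induced on some embedding by an orientation reversing homeomorphism of finite order.
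\end{theorem}

Sections~\ref{ssub} and~\ref{slocked} prove the two parts of Theorem~\ref{sub}. The later sections prove Theorem~\ref{main}, and do not depend on Section~\ref{slocked}. No computer calculations are needed.

\section{Realizability of subgroups for $3$-connected graphs}\label{ssub}

In this section $\gamma$ is $3$-connected. A \emph{dart} is an oriented edge, a \emph{triad} is a union of three edges with a common vertex, and $G_x$ denotes the stabilizer of $x$ in $G$. An edge is \emph{free} for $G$ if its darts have trivial stabilizer. We begin with four obstructions. The first two, and a version of the third, are also used in \cite{AFH}.

\begin{lemma}\label{obs}
For an embedding $\Gamma$ of $\gamma$, the group $\TSG_+(\Gamma)$ contains none of the following:
\begin{enumerate}
\item a non-trivial element fixing a vertex and three of its neighbors;
\item an element of order $4$ interchanging the ends of an edge;
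\item a subgroup $\Z_p\rtimes\Z_4$, where $p$ is an odd prime and $\Z_4$ acts faithfully;
\item a subgroup $A_4\times\Z_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{rigid} we may work in $\SO(4)$. The fixed set of a non-trivial element is then empty or a great circle, and an element fixing both ends of an edge fixes the edge pointwise. This gives (1). An element $h$ as in (2) fixes a point of the edge, so $h$ and $h^2$ have the same fixed circle. But $h^2$ fixes the whole edge and $h$ does not.

In (3), a generator of $\Z_p$ has four distinct eigenvalues, and a generator of $\Z_4$ permutes the four complex eigenlines cyclically. Having order $4$, the latter has determinant $-1$.

In (4), let $V$ be the Klein subgroup of $A_4$. Its three non-trivial characters are permuted transitively by $A_4$, so each occurs exactly once in $\R^4$. Thus $\R^4$ is a sum of four lines on which $V$ acts by different characters. The central $\Z_3$ preserves each line, and so acts trivially.
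\end{proof}

Local knots were used in \cite{FMN} to mark single edges. We use satellite knots to mark cohomology classes, which lets us tie several edges together.

Let $D$ be a disk with a normal orientation which meets $\Gamma$ transversely, away from $\partial D$ and the vertices. Intersection numbers with cycles define a class $[D]\in H^1(\gamma;\Z)$. To \emph{tie} an oriented knot $K$ along $D$, we knot the bundle of strands crossing $D$ into $K$, with zero framing and in the normal direction. Equivalently, we replace a neighborhood of $\partial D$ by the exterior of $K$, gluing meridians to longitudes.

If $D$ is a small disk crossing a dart $a$ once and positively, this adds a local knot, and we write $a^*=[D]$. The classes $a^*$ are non-zero and distinct for distinct darts. Indeed, removing two edges does not disconnect $\gamma$, so no non-zero coboundary is supported on two edges.

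Let $\mathcal K$ be the set of pretzel knots of type $(3,5,r)$ with $r\geq7$ odd, each with a fixed orientation. They have distinct determinants, are hyperbolic \cite{Me}, are non-invertible \cite{Tr}, and have signature $\pm2$. So a homeomorphism of $S^3$ preserving one of them preserves the orientations of both the knot and $S^3$. We write $K^{+1}=K$, and $K^{-1}$ for the mirror image.

\begin{lemma}\label{tie}
Let $D_1,\dots,D_m$ be disjoint disks as above, with every $[D_i]\neq0$. There is a finite set $\mathcal K_0\subset\mathcal K$ with the following property. Let $\Gamma'$ be obtained by tying $K_i^{s_i}$ along $D_i$, where $K_i\in\mathcal K-\mathcal K_0$ and $s_i=\pm1$. If a homeomorphism $f$ of $(S^3,\Gamma')$ induces $\sigma\in\Aut(\gamma)$, then for every $i$ there is a $j$ with
\[K_j=K_i,\qquad s_j=s_i\deg f,\qquad [D_j]=\sigma[D_i].\]
\end{lemma}

\begin{proof}
Let $Y$ be the exterior of $\Gamma\cup\bigcup\partial D_i$. It is irreducible, because $\Gamma$ is connected and each $\partial D_i$ links a cycle of $\Gamma$. As $Y$ is not a solid torus, its boundary tori are incompressible. Let $\mathcal K_0$ consist of the knots whose exteriors are homeomorphic to pieces of the torus decomposition \cite{JS,Jo} of $Y$.

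The exterior of $\Gamma'$ is the union of $Y$ and the hyperbolic knot exteriors $E_i$ of the $K_i^{s_i}$. The pieces of its torus decomposition are therefore those of $Y$ together with the $E_i$. By uniqueness of this decomposition, we may isotope $f$ so that $f(E_i)=E_j$ for some $j$. Then $f$ maps the solid torus complementary to $E_i$ onto the one complementary to $E_j$. Their cores are $K_i^{s_i}$ and $K_j^{s_j}$. Hence $K_j=K_i$ and $s_j=s_i\deg f$, and $f$ respects the orientations of the cores. A cycle $C$ winds $[D_i](C)$ times around the first solid torus, so $[D_j](\sigma C)=[D_i](C)$.
\end{proof}

\begin{proposition}\label{cut}
Let $G\leq\mathrm O(4)$ be a finite group which preserves an embedding $\Gamma$ of $\gamma$ and acts faithfully on $\gamma$. Put $G_+=G\cap\SO(4)$. There is an embedding $\Gamma'$ with $G\leq\TSG(\Gamma')$ such that $F=\TSG_+(\Gamma')$ contains $G_+$, and the following hold.
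\begin{enumerate}
\item $F$ and $G_+$ have the same orbits of darts. Hence $[F_a:(G_+)_a]=[F:G_+]$ for every dart $a$.
\item If $F=G_+$, then $\TSG(\Gamma')=G$.
\item If $G=G_+$ and some edge is free for $G$, then $F=G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the hypothesis of (3), we first construct a disk. Orient the free edges as darts $a_1,\dots,a_r$, and let $U\subset H^1(\gamma;\R)$ be the span of the $a_i^*$. An automorphism of $\gamma$ which is not the identity on $U$ fixes only a proper subspace of $U$. Choose positive integers $n_i$ such that $\lambda=\sum n_ia_i^*$ is non-zero and avoids these finitely many subspaces. An automorphism fixing $\lambda$ then fixes every $a_i^*$, and hence every $a_i$.

Let $\Sigma$ be the union of the rotation axes of $G$. A free edge meets $\Sigma$ in at most three points. Choose $n_i$ points of $a_i-\Sigma$ for each $i$, all in different orbits, and take small transverse disks at these points. Join them into one disk $D$ by thin bands in the connected manifold $S^3-(\Sigma\cup\Gamma)$, respecting the normal orientations. Then $[D]=\lambda$. By general position of the cores of the bands, we may assume that the disks $gD$, $g\in G$, are disjoint. We will tie a single knot $K$ along all of them. If the hypothesis of (3) fails, we omit these disks.

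In every case, let $G$ act on pairs $(a,s)$, where $a$ is a dart and $s=\pm1$, by $g(a,s)=(ga,s\det g)$. For each pair take a small disk crossing $a$, so that all our disks are disjoint. Choose $K$, and one knot $K_{\mathcal O}$ for each orbit $\mathcal O$ of pairs, to be distinct members of $\mathcal K-\mathcal K_0$. Form $\Gamma'$ by tying $K$ along each $gD$, and $K_{\mathcal O}^s$ along the disk of each $(a,s)\in\mathcal O$.

The tying along the disks $gD$ can be done equivariantly. Each $g\in G$ carries the list of local knots on a dart $a$ to the list on $ga$, and local knots on an edge can be slid through one another. So the automorphism $g$ is induced on $\Gamma'$ by a homeomorphism of degree $\det g$.

Let $\sigma\in F$. Lemma~\ref{tie} shows that $(\sigma a,1)$ is in the orbit of $(a,1)$, which proves (1). If $G=G_+$, then this orbit involves only the sign $+1$, so every homeomorphism of $(S^3,\Gamma')$ has degree $1$. If $G\neq G_+$, then $\TSG(\Gamma')=F\cup gF$ for any $g\in G-G_+$. This proves (2).

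For (3), Lemma~\ref{tie} gives $\sigma\lambda=g\lambda$ for some $g\in G$. So $\varphi=g^{-1}\sigma\in F$ fixes the darts of all free edges. Let $v$ be an end of a free edge. If at least three edges at $v$ are free, then $\varphi=1$ by Lemma~\ref{obs}(1). Otherwise $G_v$ is non-trivial and acts freely on at most two darts, so $|G_v|=2$. Each non-free dart starting at $v$ is then fixed by $G_v$, and so is the only dart of its orbit which starts at $v$. By (1), $\varphi$ fixes it too. Again $\varphi=1$, so $\sigma\in G$.
\end{proof}

It remains to consider groups with no free edge. For unit quaternions $p,q$, let $[p,q]\in\SO(4)$ be the map $x\mapsto pxq^{-1}$. For subgroups $A,B$ of $S^3$, put $[A,B]=\{[p,q]:p\in A,\ q\in B\}$. For $x\in S^3$, put
\[T_x=\{[xqx^{-1},q]:q\in T^*\}\cong A_4.\]

\begin{lemma}\label{standard}
Let a finite group $F\leq\SO(4)$ preserve a connected $6$-regular embedded graph $\Delta$. Suppose that each vertex stabilizer contains a tetrahedral group whose half-turn axes contain the six edges at that vertex. Suppose also that either $|F|$ is prime to $5$ or the vertex stabilizers are octahedral. Then $\Delta$ is congruent to $\Gamma_8$ or $\Gamma_{48}$.
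\end{lemma}

\begin{proof}
We may assume that $1$ is a vertex and that its tetrahedral group is $T_1$. The left factors $p$ of the elements $[p,q]\in F$ form a finite group containing $T^*$, and so do the right factors. Such a group is $T^*$, $O^*$, or binary icosahedral, and either hypothesis excludes the last. Thus $F\leq[O^*,O^*]$.

The tetrahedral group at a vertex $x$ consists of the $[xqx^{-1},q]$ with $q$ in a binary tetrahedral group $T'$. Both $T'$ and $xT'x^{-1}$ lie in $O^*$, so both equal $T^*$. Hence $x$ lies in the normalizer $O^*$ of $T^*$, and the group at $x$ is $T_x$. The edges at $x$ therefore run along the curves $\theta\mapsto xe^{u\theta}$ for $u\in\{\pm\qi,\pm\qj,\pm\qk\}$.

Since $T_x$ permutes these edges transitively, all edges of $\Delta$ have the same length $\ell$. As $e^{\qi\ell}\in O^*$, this is a multiple of $\pi/4$. Each edge is prolonged along its great circle by another, so that circle is a cycle with $2\pi/\ell\geq3$ edges. Thus $\ell=\pi/2$ or $\ell=\pi/4$, and $\Delta$ is $\Gamma_8$ or $\Gamma_{48}$, respectively.
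\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}(1)]
Apply Theorem~\ref{rigid} and then Proposition~\ref{cut} to $H$. If $F=H$, we are done. Suppose that $d=[F:H]>1$. Then $H$ has no free edge, so $|F_a|=d|H_a|$ is composite for every dart $a$.

Now apply Theorem~\ref{rigid} to $F$. In the resulting embedding, every edge lies on a rotation axis of composite order. An axis contains at most two edges at a vertex $v$, so $F_v$ is a finite subgroup of $\SO(3)$ with at least two axes of composite order. The only such group is the octahedral group. Hence the edges at $v$ run along its six half-axes of order $4$, and $|F_a|=4$. This forces $d=2$. Since $F$ and $H$ have the same vertex orbits, $H_v$ has index $2$ in $F_v$, so $H_v\cong A_4$. By Lemma~\ref{standard}, $H$ is locked.
\end{proof}

\begin{corollary}\label{cubic}
If $\gamma$ is cubic and $G$ is induced on an embedding of $\gamma$ by orientation preserving homeomorphisms, then every subgroup of $G$ is positively realizable.
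\end{corollary}

To construct such embeddings we use a variant of the Edge Embedding Lemma of Flapan, Mellor, and Naimi (see \cite[Section 1]{AFH}). Let $G\leq\Aut(\gamma)$ act linearly on the edges. Its \emph{singular set} consists of the points of $\gamma$ with non-trivial stabilizer. The \emph{center} of a point, an edge, or a triad is the point itself, the midpoint, or the common vertex.

\begin{lemma}\label{embed}
Let $\gamma$ be cubic, let $G\leq\Aut(\gamma)$, and fix a faithful representation $G\to\SO(4)$. Suppose that each component of the singular set is one of the following:
\begin{itemize}
\item a point;
\item an edge with stabilizer $\Z_2$ or $\Z_2\times\Z_2$, and pointwise stabilizer $\Z_2$;
\item a triad whose stabilizer is $S_3$, permuting its edges faithfully.
\end{itemize}
Suppose that for each orbit of centers we are given a representative $x$ and a point $p\in S^3$ with $G_p=G_x$, and that these points lie in different orbits. Then every subgroup of $G$ is positively realizable.
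\end{lemma}

\begin{proof}
Send $x$ to $p$. Near $p$, the group $G_p$ acts as a subgroup of $\SO(3)$. So an edge centered at $x$ can be embedded $G_x$-equivariantly as a short arc on the axis of its pointwise stabilizer. Likewise a triad can be embedded as three short arcs on the half-turn axes. Translating by $G$, we embed the singular set equivariantly in the union $\Sigma$ of the axes.

Subdivide all edges at their midpoints. Then $G$ acts freely on the remaining vertices and open edges. Place one representative of each of their orbits in the connected manifold $S^3-\Sigma$, so that the images in the $3$-manifold $(S^3-\Sigma)/G$ are embedded and disjoint. This is possible by general position. Their translates complete a $G$-invariant embedding, and Corollary~\ref{cubic} applies.
\end{proof}

\section{The locked groups}\label{slocked}

The rotation groups of $\Gamma_8$ and $\Gamma_{48}$ lie in $[O^*,O^*]$, and the vertex stabilizers of a locked group are the groups $T_x\leq[T^*,T^*]$. For $\Gamma_8$ these generate a vertex-transitive group of order $96$, which is therefore the only locked group. For $\Gamma_{48}$ they generate $[T^*,T^*]$, of order $288$. Since $[O^*,O^*]/[T^*,T^*]\cong\Z_2\times\Z_2$ and a locked group contains no quarter-turn about an edge, the other locked groups are $[O^*,T^*]$ and $[T^*,O^*]$, of order $576$.

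We will show that an embedding with all these symmetries is the standard one with local knots added. We use three facts from $3$-manifold topology.

\smallskip
\noindent(A) \emph{Characteristic splitting and hyperbolization} (\cite{JS,Jo,Th}; see \cite{FMN,FT} for this form). Let $M$ be compact, orientable, and irreducible. Let $P\subset\partial M$ be a union of disjoint incompressible annuli such that $R=\mathrm{cl}(\partial M-P)$ is non-empty and incompressible. Then $M$ contains a family $\Omega$ of disjoint essential tori and annuli with boundary in $R$, canonical up to isotopy, with the following property. Each piece $W$ is Seifert fibered, or is an $I$-bundle with $\partial I$-bundle $W\cap R$, or is hyperbolic of finite volume with geodesic boundary and with cusps $P_W=W\cap(P\cup\Omega)$. In the last case the isometry group is finite, and by the theorems of Mostow and Waldhausen every homeomorphism of $(W,P_W)$ is isotopic to a unique isometry.

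\smallskip
\noindent(B) \emph{Re-embedding} (see \cite[Section 2]{Bu}). Let $E_1,\dots,E_m$ be disjoint non-trivial knot exteriors in $S^3$. Replace each $E_i$ by a solid torus whose meridian is the longitude of $E_i$. The result is $S^3$, and the cores of the solid tori form an unlink.

\smallskip
\noindent(C) \emph{The equivariant loop theorem} \cite{MY}. If a finite group acts smoothly on a compact orientable $3$-manifold with compressible boundary, then there is a compressing disk $D$ such that each $gD$ is equal to or disjoint from $D$.

\smallskip
The first two steps below follow the method of \cite{FNPT,FT}. We need to keep track of what the re-embedding discards.

\begin{proof}[Proof of Theorem~\ref{sub}(2)]
Let $H$ be locked, and let $\Gamma$ be any embedding with $H\leq\TSG(\Gamma)$. We will find an element of $\TSG_+(\Gamma)$ outside $H$. Let $H_0\leq H$ be generated by the vertex stabilizers. It is generated by elements of order $3$, so $H_0\leq\TSG_+(\Gamma)$.

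\smallskip
\emph{Step 1: splitting the exterior.} Let $N$ be a neighborhood of $\Gamma$ made of balls around the vertices and tubes around the edges, and let $M=\mathrm{cl}(S^3-N)$. Let $P$ consist of the annuli on the tubes. Then $R$ consists of one six-holed sphere $R_v$ for each vertex $v$. As $\gamma$ is connected and has no cut vertex, $M$ is irreducible and $R$ is incompressible. Let $\Omega$ be as in (A).

Each torus of $\Omega$ bounds a non-trivial knot exterior in $M$. Consider an annulus $A\in\Omega$. If its ends lie on $R_v$ and $R_w$ with $v\neq w$, then coning them off gives a sphere which meets $\Gamma$ only in $v$ and $w$. By $3$-connectivity, one side contains just the edge $\overline{vw}$. If both ends lie on $R_v$, then no edge leaves $v$ between them, because $\gamma-v$ is connected. In either case $\partial A$ bounds an annulus $A'\subset\partial M$ whose core bounds a disk in $N$. So $A\cup A'$ bounds a knot exterior in $M$ having this core as a meridian. The knot is non-trivial because $A$ is essential.

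These knot exteriors are pairwise nested or disjoint. Let $E_1,\dots,E_m$ be the maximal ones, and let $W=\mathrm{cl}(M-\bigcup E_i)$. Then $W$ is the only piece which meets $R$ in a surface of negative Euler characteristic. It is not Seifert fibered, since it has a boundary component of genus greater than $1$. It is not an $I$-bundle, since it meets every $R_v$. So it is hyperbolic, and each element of $H_0$ is induced by an orientation preserving homeomorphism of $(S^3,\Gamma)$ which preserves $(W,P_W)$ and permutes the $E_i$.

\smallskip
\emph{Step 2: a rigid model.} Replace the $E_i$ by solid tori $V_i$ as in (B), and let $\Delta$ be the resulting embedding of $\gamma$. If $E_i$ was cut off by an annulus, then $V_i$ meets $N$ in a longitudinal annulus. So the union $N'$ of $N$ with these $V_i$ is again a regular neighborhood of $\Delta$. The cores of the other $V_i$ form an unlink $L$, and $W$ is the exterior of $\Delta\cup L$. On $\partial N'$ there is one cusp annulus around each edge, and the remaining cusp annuli lie on the vertex spheres.

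The homeomorphisms from Step 1 determine a finite group of isometries of $W$. It permutes the edge annuli and the meridian slopes of $L$. So it extends over the solid tori, tubes, and vertex balls to a finite group of orientation preserving diffeomorphisms of $(S^3,\Delta,L)$ inducing $H_0$. By \cite{DL} we may take this group to lie in $\SO(4)$. It acts faithfully on $\Delta$, which is not contained in a circle, and we identify it with $H_0$. Its vertex stabilizers are tetrahedral. In the standard embedding, each edge is pointwise fixed by a half-turn in $H_0$ which pointwise fixes a whole cycle. This is a property of the action on $\gamma$. Therefore
\begin{equation}\label{axis}
\text{each edge of $\Delta$ lies on the axis of a half-turn in $H_0$, and this axis lies in $\Delta$.}
\end{equation}

\emph{Step 3: the annuli give local knots.} Let $c$ be the core of a cusp annulus on the sphere around $v$. Its translates under $(H_0)_v\cong A_4$ are equal or disjoint. There is more than one, since the tetrahedral group preserves no simple closed curve on $S^2$. Let $D$ be an innermost disk bounded by a translate. Then the translates of $D$ are also equal or disjoint. So the half-turn about any edge crossing $D$ preserves $D$. The stabilizer of $D$ acts on $D$ as a cyclic group of rotations, so only one edge crosses $D$. Hence $c$ is a meridian of an edge. Thus every $E_i$ cut off by an annulus is the exterior of a local knot.

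\smallskip
\emph{Step 4: $L$ is empty.} Suppose not. By (C), the exterior of the unlink $L$ has a compressing disk $D$ whose translates are equal or disjoint. Since the torus cusps of $W$ are incompressible, $D$ meets $\Delta$.

Let $x\in D\cap\Delta$, and let $g$ be a half-turn as in \eqref{axis} which fixes $x$. Then $gD=D$. The axis of $g$ misses $\partial D$, so $g$ acts on $D$ as a rotation with $x$ as its only fixed point. In particular, the axis is transverse to $D$. The elements of $H_0$ which preserve $D$ and its orientation form a cyclic group, which has at most one involution. Hence $g$ and $x$ are unique. Also $x$ is not a vertex, since a vertex lies on three such axes.

So $D$ meets $\Delta$ exactly once, transversely, in the interior of an edge. Then $\partial D$ is freely homotopic in $W$ to a meridian of that edge. This is impossible, because essential curves in different cusps of $W$ are not freely homotopic.

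\smallskip
\emph{Step 5: an extra symmetry.} We now know that $\Gamma$ is obtained from $\Delta$ by adding local knots. By Step 1, the oriented knot added along a dart depends only on the $H_0$-orbit of the dart. By Lemma~\ref{standard}, $\Delta$ is congruent to $\Gamma_8$ or $\Gamma_{48}$. So it is invariant under a quarter-turn $r$ about one of its edges.

Each vertex stabilizer in $H_0$ is transitive on the darts starting at that vertex. Hence $H_0$ has either one orbit of darts, or two orbits corresponding to a bipartition of $\gamma$. As $r$ fixes a vertex, it preserves these orbits. It therefore respects the local knots, and induces an element of $\TSG_+(\Gamma)$. This element has order $4$ and fixes a dart, so it is not in $H$.
\end{proof}

\section{The case $k^2\not\equiv-1\pmod n$}\label{sjoin}

We first write in coordinates the embedding used in \cite[Sections 3 and 4]{AFH}. Suppose that $k^2\equiv\pm1\pmod n$, and let $\zeta=e^{2\pi i/n}$. In $S^3\subset\mathbb C^2$, put $u_j=(\zeta^j,0)$ and $v_j=(0,\zeta^{kj})$, and join adjacent vertices by shortest geodesics. The outer and inner cycles are the coordinate circles, and the spokes are disjoint quarter circles. Call this embedding $\Lambda$.

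The maps $(x,y)\mapsto(\zeta x,\zeta^ky)$ and $(x,y)\mapsto(\bar x,\bar y)$ lie in $\SO(4)$ and induce $D_n$. If $k^2\equiv1$, then $\alpha$ is induced by $(x,y)\mapsto(y,x)$, of determinant $1$. If $k^2\equiv-1$, then it is induced by $(x,y)\mapsto(y,\bar x)$, of determinant $-1$. The vertices span $\R^4$, so this identifies $B(n,k)$ with a subgroup of $\mathrm O(4)$.

\begin{proposition}\label{easy}
If $k^2\not\equiv-1\pmod n$, then every subgroup of $B(n,k)$ is positively realizable. So is every subgroup of the automorphism group of $P(4,1)$, $P(8,3)$, or $P(10,2)$.
\end{proposition}

\begin{proof}
The group $D_n$ is always positively realizable \cite[Section 2]{AFH}, and for $k^2\equiv1$ the group $B(n,k)$ acts on $\Lambda$ by rotations. The full automorphism groups of the three exceptional graphs are positively realizable by \cite[Sections 5--7]{AFH}. Now apply Corollary~\ref{cubic}.
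\end{proof}

The first assertion is already in \cite{AFH}. The proposition proves Theorem~\ref{main}(1) except for $P(24,5)$, which is treated in Section~\ref{s24}.

\section{The case $k^2\equiv-1\pmod n$}

Here $n$ is not divisible by $4$, and $B(n,k)=\langle\rho\rangle\rtimes\langle\alpha\rangle=\Z_n\rtimes\Z_4$. Up to isomorphism the next result is in \cite[Section 4]{AFH}. Note that for even $n$ it distinguishes the isomorphic subgroups $\langle\alpha\rangle$ and $\langle\rho\alpha\rangle$.

\begin{proposition}\label{minus}
Let $k^2\equiv-1\pmod n$ and $G\leq B(n,k)$. Then $G$ is realizable. It is positively realizable if and only if $G\leq D_n$, or $n$ is even and $G$ is conjugate in $B(n,k)$ to $\langle\rho\alpha\rangle$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{cut} to $G$ and $\Lambda$. As $G_+\leq D_n$, the group $F$ preserves the outer cycle, so $F\leq D_n$. But $D_n$ acts freely on the outer darts. Hence $F=G_+$, and $G$ is realizable. If $G\leq D_n$, this also shows that $G$ is positively realizable.

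Suppose that $G\not\leq D_n$ is positively realizable. Then $G$ contains some $\beta=\rho^m\alpha$. This has order $4$, and it reverses the spoke $\overline{u_iv_i}$ exactly when $(k-1)i\equiv-m\pmod n$. Now $\gcd(k-1,n)$ divides $(k^2+1)-(k^2-1)=2$, so it is $1$ for odd $n$ and $2$ for even $n$. By Lemma~\ref{obs}(2), $n$ is even and $m$ is odd. As $n/2$ is odd, the same argument shows that $\rho^{n/2}\beta\notin G$. So $G\cap\langle\rho\rangle$ has odd order. Since $\beta\rho\beta^{-1}=\rho^k$, Lemma~\ref{obs}(3) shows that it is trivial. Thus $G=\langle\beta\rangle$. Conjugation by $\rho$ changes $m$ by $1-k$, so $G$ is conjugate to $\langle\rho\alpha\rangle$.

Conversely, let $n$ be even and $\beta=\rho\alpha$. Then $\beta$ fixes no point of the graph, and $\beta^2$ acts on subscripts by $i\mapsto k+1-i$. Since $k$ is odd, the singular set consists of two spokes, which are interchanged by $\beta$. Let $\beta$ act on $\mathbb C^2$ by $(x,y)\mapsto(ix,-y)$. The point $(0,1)$ has stabilizer $\langle\beta^2\rangle$, so Lemma~\ref{embed} applies.
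\end{proof}

This proves Theorem~\ref{main}(2).

\section{The exceptional case $P(5,2)$}

We label the vertices by the $2$-element subsets of $\{1,\dots,5\}$, with disjoint subsets adjacent. By \cite{CFH}, no subgroup isomorphic to $\Z_2\times\Z_2$, $A_4$, or $A_5$ is realizable, and some subgroup isomorphic to $S_3$ is positively realizable. Little needs to be added.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We claim that no realizable group contains a transposition. The transposition $(12)$ fixes the vertex $12$ and its neighbors. By Lemma~\ref{obs}(1) and Theorem~\ref{autrigid}, it would be induced by an orientation reversing homeomorphism of finite order. This has more than two fixed points, so by Smith theory its fixed set is a $2$-sphere, whose sides it interchanges. However, the hexagon $13,24,15,23,14,25$ is connected, is invariant, and contains no fixed point. This proves the claim.

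A subgroup of $S_5$ without transpositions is either isomorphic to $\Z_2\times\Z_2$, $A_4$, or $A_5$, or is conjugate into $B(5,2)$ or $S_3'$. In particular, the positively realizable copy of $S_3$ is conjugate to $S_3'$. Corollary~\ref{cubic} handles the subgroups of $S_3'$, and Proposition~\ref{minus} handles those of $B(5,2)$.
\end{proof}

\section{The exceptional case $P(10,3)$}

Identify $\R^4$ with the sum-zero hyperplane of $\R^5$. Send each $2$-element or $3$-element subset to the normalized projection of its indicator vector. Before normalization, the images of $A$ and $B$ have inner product $|A\cap B|-|A||B|/5$. So the nearest neighbor graph is $P(10,3)$. This is the $4$-simplex embedding of \cite[Section 8]{AFH}. The group $S_5$ acts by permuting coordinates and $z$ acts as $-I$. The orientation preserving subgroup is $A_5\times\langle z\rangle$.

\begin{proposition}
Every $G\leq S_5\times\langle z\rangle$ is realizable.
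\end{proposition}

\begin{proof}
Apply Proposition~\ref{cut}, and suppose that $F\neq G_+$. By Lemma~\ref{obs}(1), $|F_a|\leq2$ for every dart $a$. So $|F_a|=2$ and $(G_+)_a=1$. Then $F_v$ is transitive on the darts starting at any vertex $v$, and hence so is $(G_+)_v$. In particular, $(G_+)_v$ contains an element of order $3$. Letting $v$ range over the $3$-element subsets, we see that $G_+$ contains all $3$-cycles. So it contains $(12)(45)$, which fixes the dart from $12$ to $123$. This is a contradiction.
\end{proof}

\begin{proposition}
A positively realizable group $G$ is conjugate into $A_5\times\langle z\rangle$, $D_4'$, or $D_6'$.
\end{proposition}

\begin{proof}
The transposition $(12)$ fixes the vertex $12$ and its neighbors, and $(1234)z$ interchanges the adjacent vertices $13$ and $135$. By Lemma~\ref{obs}, $G$ contains no conjugate of either.

Suppose that the projection $P$ of $G$ to $S_5$ is not contained in $A_5$. Every odd permutation in $S_5$ has an odd power which is a transposition or a $4$-cycle. Hence $z\notin G$. So $G=\{g\varphi(g):g\in P\}$ for a homomorphism $\varphi:P\to\langle z\rangle$ which sends transpositions to $z$ and $4$-cycles to $1$.

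If $P$ has no $4$-cycle, then $P$ is conjugate into $S_3\times S_2$, and $\varphi$ sends every odd element to $z$. So $G$ is conjugate into $D_6'$. Otherwise $P$ is $\Z_4$, $D_4$, $\Z_5\rtimes\Z_4$, $S_4$, or $S_5$. The last two have no such homomorphism, and Lemma~\ref{obs}(3) excludes the third. In the first two cases, $G$ is conjugate into $D_4'$.
\end{proof}

\begin{proposition}
All subgroups of $A_5\times\langle z\rangle$, $D_4'$, and $D_6'$ are positively realizable.
\end{proposition}

\begin{proof}
Corollary~\ref{cubic} applies to the first group. For the others we use Lemma~\ref{embed}. An involution $gz$ fixes no vertex, and it reverses an edge at a $2$-element subset $A$ exactly when $A\cap gA=\emptyset$. This never happens if $g$ is a transposition.

Write $D_4'=\langle c,t\rangle$, where $c=(1234)$ and $t=(12)(34)z$. The non-trivial elements with fixed points are $c^2$, $t$, and $c^2t$. The singular set consists of the orbit of the edge $\{13,135\}$, with stabilizer $\langle c^2,t\rangle$, and the orbit of the midpoint of $\{14,145\}$, with stabilizer $\langle t\rangle$. Let the group act on $\mathbb C^2$ by $c(x,y)=(ix,-y)$ and $t(x,y)=(\bar x,\bar y)$. The points $(0,1)$ and $(1,1)/\sqrt2$ have the required stabilizers.

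Next, $D_6'=S_3'\times\langle(45)z\rangle$, where $S_3'=\langle(123),(12)(45)\rangle$. No element outside $S_3'$ has a fixed point. The singular set consists of the triads centered at $123$ and $45$. Both have stabilizer $S_3'$, and $(45)z$ interchanges them. Let $S_3'$ act on $\R^3\oplus\R$ by rotations of the first summand, and let $(45)z$ act as $-I$. The point $(0,1)$ has stabilizer $S_3'$.
\end{proof}

Together these propositions prove Theorem~\ref{main}(4).

\section{The exceptional case $P(12,5)$}

We use the known description of $P(12,5)$ as a Cayley graph of $S_4$. Permutations are composed from right to left, and $S_3\leq S_4$ is the stabilizer of $4$. For $i=1,2,3$, let $s_i=(i\,4)$, and let $\tau_i\in S_3$ be the transposition fixing $i$. Join each $x\in S_4$ to the three elements $xs_i$. The group $S_4\times S_3$ acts faithfully on this graph by $(a,b)x=axb^{-1}$.

To identify the graph, put $\rho=((1234),(123))$. It has order $12$, and $\langle\rho\rangle$ acts freely on the vertices, with $1$ and $s_2$ in different orbits. We have $\rho(1)=s_1$ and $\rho^5(s_2)=s_2s_3$. So the labeling $u_j=\rho^j(1)$, $v_j=\rho^j(s_2)$ exhibits the graph as $P(12,5)$. Comparing orders gives $\Aut(P(12,5))=S_4\times S_3$. The group $B(12,5)$ has order $48$ and normalizes $\langle\rho\rangle$. So it equals $D_4\times S_3$, where $D_4$ is the normalizer of $\langle(1234)\rangle$ in $S_4$.

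The stabilizer of a vertex $x$ is $\{(xbx^{-1},b):b\in S_3\}$. The $36$ edges form one orbit, and the stabilizer of $\{x,xs_i\}$ is
\begin{equation}\label{edge}
\big\langle(xs_ix^{-1},1),\ (x\tau_ix^{-1},\tau_i)\big\rangle\cong\Z_2\times\Z_2.
\end{equation}
The first generator reverses the edge, and the second fixes it pointwise.

Let $V$ be the normal Klein subgroup of $S_4$, and let $\pi:S_4\to S_3$ be the homomorphism with kernel $V$ which is the identity on $S_3$. Put
\[G_1=S_3\times S_3,\qquad G_2=S_4\times\langle\tau_3\rangle,\qquad G_3=\{(a,\pi(a)):a\in S_4\}.\]

\begin{lemma}\label{four}
If $G\leq S_4\times S_3$ does not contain $A_4\times\Z_3$, then $G$ is conjugate into $B(12,5)$, $G_1$, $G_2$, or $G_3$.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be the projections of $G$ to the factors, and let $N_1,N_2$ be its intersections with them. Then $P_1/N_1\cong P_2/N_2$. If $P_1$ does not contain $A_4$, then it is conjugate into $D_4$ or $S_3$. If $|P_2|\leq2$, then $G$ is conjugate into $G_2$. So we may assume that $A_4\leq P_1$ and $\Z_3\leq P_2$.

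The normal subgroup $N_1$ has index at most $6$ in $P_1$, so it contains $V$. Also $G$ has an element of order $3$ whose first coordinate is a $3$-cycle. If $\Z_3\leq N_2$, it follows that $A_4\times\Z_3\leq G$. Hence $N_2$, being normal in $P_2$, is trivial. So $G$ is the graph of a homomorphism $P_1\to S_3$ with kernel $V$. Such a homomorphism is conjugate to a restriction of $\pi$.
\end{proof}

\begin{proposition}\label{three}
All subgroups of $G_1$, $G_2$, and $G_3$ are positively realizable.
\end{proposition}

\begin{proof}
In each case we verify the hypotheses of Lemma~\ref{embed}.

\emph{The group $G_1$.} Exactly one of the disjoint transpositions $xs_ix^{-1}$ and $x\tau_ix^{-1}$ lies in $S_3$. It is the second precisely when the edge $\{x,xs_i\}$ has an end in $S_3$. Each vertex outside $S_3$ has exactly one neighbor in $S_3$. So by \eqref{edge} the singular set consists of six triads, centered at the elements of $S_3$, and the midpoints of the other $18$ edges. The triads form one orbit, and the one at $1$ has the diagonal subgroup as its stabilizer. The midpoints form one orbit, with stabilizers conjugate to $\langle((12),1)\rangle$.

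Regard $S_3$ as the symmetry group of a triangle in $\R^2$. Let $G_1$ act on the real $2\times2$ matrices by $(a,b)X=aXb^{-1}$. This is a faithful representation in $\SO(4)$. The stabilizer of $I/\sqrt2$ is the diagonal subgroup. If $p$ is a unit vector fixed by $(12)$ and $q$ is a generic unit vector, then the stabilizer of $pq^{\mathsf T}$ is $\langle((12),1)\rangle$.

\emph{The group $G_2$.} By \eqref{edge}, the singular set consists of the $12$ disjoint edges $\{x,xs_3\}$ and the midpoints of the other $24$ edges. Each family is one orbit. Representatives have stabilizers
\[E=\langle((34),1),((12),\tau_3)\rangle\qquad\text{and}\qquad\langle((34),1)\rangle.\]
Let $S_4$ act on $\R^3\oplus\R$ as the rotation group of a cube in the first summand, and let $(1,\tau_3)$ act as $-I$. Let $p\in\R^3$ be a unit vector on the axis of $(34)$. The stabilizer of the line $\R p$ in $S_4$ is $\langle(12),(34)\rangle$, and $(12)p=-p$. So $(p,0)$ has stabilizer $E$, and $(p,1)/\sqrt2$ has stabilizer $\langle((34),1)\rangle$.

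\emph{The group $G_3$.} This group preserves the parity of the vertices, so it reverses no edge. The stabilizer of a vertex $x$ is isomorphic to the centralizer of $\pi(x)$ in $S_3$. For even $x$, the edge $\{x,xs_i\}$ is singular exactly when $\pi(x)$ commutes with $\tau_i$, that is, when $x\in V$. Since $\pi(s_i)=\tau_i$, each odd vertex has exactly one neighbor in $V$. So the singular set consists of four triads centered at the elements of $V$, and the eight vertices of $A_4-V$. Each family is one orbit. Identifying $G_3$ with $S_4$, the centers $1$ and $(123)$ have stabilizers $S_3$ and $\langle(123)\rangle$.

Let $S_4$ act on $\R^3\oplus\R$ as the full symmetry group of a tetrahedron on the first summand, and by the sign on the second. This action has determinant $1$. If $p\in\R^3$ is a unit vector fixed by $S_3$, then $(p,0)$ and $(p,1)/\sqrt2$ have the required stabilizers.
\end{proof}

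We can now prove Theorem~\ref{main}(5), in the following explicit form.

\begin{theorem}
Exactly five subgroups of $\Aut(P(12,5))$ are not realizable:
\[A_4\times\Z_3,\quad S_4\times\Z_3,\quad A_4\times S_3,\quad\{(a,b):\operatorname{sgn}a=\operatorname{sgn}b\},\quad S_4\times S_3.\]
All other subgroups are positively realizable.
\end{theorem}

\begin{proof}
These are the subgroups containing $A_4\times\Z_3$. That group is generated by elements of order $3$. So if it lay in $\TSG(\Gamma)$, it would lie in $\TSG_+(\Gamma)$, contrary to Lemma~\ref{obs}(4). The other subgroups are covered by Lemma~\ref{four} and Propositions~\ref{easy} and~\ref{three}.
\end{proof}

\section{The exceptional case $P(24,5)$}\label{s24}

Let $c=(\qi+\qj+\qk)/\sqrt3$, and put
\[X=T^*\cup(O^*-T^*)c.\]
This set is modeled on the vertices and edge centers of the regular complex polygon $3\{4\}3$ (see \cite{Co}). We verify everything we need directly.

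\begin{proposition}
The nearest neighbor graph $\Gamma$ of $X$ is an embedding of $P(24,5)$, and every automorphism of $\Gamma$ is induced by an element of $\SO(4)$.
\end{proposition}

\begin{proof}
Distinct points in the same half of $X$ have inner product at most $1/2$. For $x\in T^*$ and $y\in O^*-T^*$, we have
\[\langle x,yc\rangle=\mathrm{Re}(x^{-1}yc)=-\langle x^{-1}y,c\rangle.\]
The set $O^*-T^*$ consists of the $24$ quaternions with two coordinates $\pm1/\sqrt2$ and two coordinates $0$. So the largest value of this inner product is $\sqrt{2/3}$, and it is attained for exactly three values of $x^{-1}y$. Thus $\Gamma$ is a cubic graph with $48$ vertices, and two vertices are adjacent exactly when their inner product is $\sqrt{2/3}$.

Let $F\leq\SO(4)$ be the stabilizer of $X$. It acts faithfully on $\Gamma$, as $X$ spans $\R^4$. It contains $[p,1]$ for $p\in T^*$ and $[p,c]$ for $p\in O^*-T^*$, so it is transitive on $X$. The element $\omega=e^{2\pi c/3}\in T^*$ commutes with $c$, and $\nu=(\qi-\qj)/\sqrt2\in O^*$ anticommutes with $c$. So $F$ also contains $[1,\omega]$ and $[\nu,\nu]$. The elements $[\omega,\omega]$ and $[\nu,\nu]$ fix $1$ and have orders $3$ and $2$. Hence $|F|\geq6\cdot48=288$.

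It remains to identify $\Gamma$. Since $e^{\pi c/6}=-\omega c$, the group $F$ contains
\[\rho=[e^{\pi\qi/4},e^{\pi c/6}].\]
Its rotation angles are $\pi/4\pm\pi/6$, that is, $5\pi/12$ and $\pi/12$. So $\langle\rho\rangle$ has order $24$ and acts freely, with two orbits on $X$.

The function $\kappa(x)=\langle\qi,xcx^{-1}\rangle$ is $\rho$-invariant, with $\kappa(1)=1/\sqrt3$ and $\kappa(\qj)=-1/\sqrt3$. So the two orbits are those of $1$ and $\qj$. Expanding $\mathrm{Re}(x^{-1}\rho^m(x))$ gives
\[\langle x,\rho^m(x)\rangle=\cos\frac{m\pi}4\cos\frac{m\pi}6+\kappa(x)\sin\frac{m\pi}4\sin\frac{m\pi}6.\]
This equals $\sqrt{2/3}$ for $m=\pm1$ on the orbit of $1$, and for $m=\pm5$ on the orbit of $\qj$.

Let $w$ be the third neighbor of $1$. If $w=\rho^m(1)$, then $\rho^{-m}(1)$ is also a neighbor of $1$. This forces $m\equiv12\pmod{24}$ and $w=-1$, which is absurd. So $w$ is in the orbit of $\qj$. The labeling $u_m=\rho^m(1)$, $v_m=\rho^m(w)$ now exhibits $\Gamma$ as $P(24,5)$. As $|\Aut(P(24,5))|=288$, the group $F$ induces every automorphism.
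\end{proof}

Corollary~\ref{cubic} now gives the following, which completes the proof of Theorem~\ref{main}.

\begin{theorem}
Every subgroup of $\Aut(P(24,5))$ is positively realizable.
\end{theorem}

\section{Conclusion}

Theorem~\ref{main} shows that, for every generalized Petersen graph, both realizability and positive realizability pass to subgroups. So the classification can be read from Table~\ref{tab}: a subgroup has the indicated property exactly when it is conjugate into a listed group. In particular, $P(5,2)$ and $P(12,5)$ are the only members of the family with a subgroup that is not realizable.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$(n,k)$ & Positively realizable & Realizable\\ \hline
$k^2\not\equiv-1$, except $(12,5)$ & $\Aut(P(n,k))$ & $\Aut(P(n,k))$\\ \hline
$k^2\equiv-1$, $n>5$ odd & $D_n$ & $\Aut(P(n,k))$\\ \hline
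$k^2\equiv-1$, $n>10$ even & $D_n$, $\langle\rho\alpha\rangle$ & $\Aut(P(n,k))$\\ \hline
$(5,2)$ & $D_5$, $S_3'$ & $B(5,2)$, $S_3'$\\ \hline
$(10,3)$ & $A_5\times\langle z\rangle$, $D_4'$, $D_6'$ & $\Aut(P(10,3))$\\ \hline
$(12,5)$ & $B(12,5)$, $G_1$, $G_2$, $G_3$ & $B(12,5)$, $G_1$, $G_2$, $G_3$\\ \hline
\end{tabular}
\medskip
\caption{The classification for all $P(n,k)$. Congruences are modulo $n$.}\label{tab}
\end{table}

For general $3$-connected graphs, Theorem~\ref{sub} decides the realizability of every subgroup of $\TSG_+(\Gamma)$. We have not classified the subgroups of $\TSG(\Gamma)$, not contained in $\TSG_+(\Gamma)$, which fail to be realizable in that generality.

\end{document}
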